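\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\FF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Formulas for Eisenstein series and Whittaker functions of arbitrary weight on semisimple groups}
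\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O'Sullivan wrote the Fourier coefficients of the weight $k$ Eisenstein series for $\SL_2(\Z)$ as finite sums of weight $0$ Whittaker functions, with shifted parameters and polynomial coefficients. We prove such a formula for every $K$-type of every linear semisimple Lie group. It holds at all values of the spectral parameter, and the number of terms is bounded independently of the $K$-type. This gives all Whittaker coefficients of the minimal parabolic Eisenstein series of any weight on a Chevalley group. For $\SL_d$ we also find a closed formula extending O'Sullivan's polynomials.
\end{abstract}

\section{Introduction}

\subsection{Eisenstein series}

For even $k\ge 0$ and $z=x+\ii y$ in the upper half plane, put
\[
E_k^*(z,s):=\pi^{-s}\Gamma(s+k/2)\zeta(2s)\cdot\frac12\sum_{\gcd(c,d)=1}\Big(\frac{c\bar z+d}{|cz+d|}\Big)^k\frac{y^s}{|cz+d|^{2s}} .
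\]
O'Sullivan showed in \cite[Thm.~1.1]{OS} that the coefficient of $e^{2\pi \ii mx}$ in this series, for $m\ge1$, is
\begin{equation}\label{os}
\frac{\sigma_{2s-1}(m)}{m^{s-1/2}}\,2^{1-k}y^{1/2}\sum_{|j|\le k/2}P^{k/2}_j(4\pi my)\,K_{s-1/2+j}(2\pi my),
\end{equation}
where
\[
P^n_j(x):=\sum_{l=|j|}^n\frac{(2n)!\,(-x)^l}{(n-l)!\,(l+j)!\,(l-j)!}.
\]
There is a similar formula for $m\le -1$. So the special function of weight $0$ is enough for every weight. The coefficients in \eqref{os} have no poles in $s$, and this allows $s$ to be set equal to an integer. The result is \cite[Thm.~1.2]{OS}, from which the formulas for odd zeta values in that paper are derived. We extend \eqref{os} to groups of any rank.

Let $G$ be a connected semisimple Lie group with a faithful finite-dimensional representation. Fix an Iwasawa decomposition $G=NAK$, with Cartan involution $\vartheta$ and Killing form $B$, and let $M$ be the centralizer of $A$ in $K$. Let $R$ be the system of indivisible restricted roots, with simple roots $\alpha_1,\dots,\alpha_r$ and Weyl group $W$. Let $w_0\in K$ represent the longest element, and let $\rho$ be the half sum of the roots in $\fn$, with multiplicities. For $a\in A$ and $\nu\in\fa^*_\C$ set
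\[
y_j:=a^{\alpha_j},\qquad \nu_\alpha:=\frac{\langle\nu,\alpha\rangle}{\langle\alpha,\alpha\rangle},\qquad L:=\{\mu\in\fa^*:\mu_\alpha\in\Z\text{ for all }\alpha\in R\}.
\]
The enveloping algebra $U(\fg)$ acts on functions by $(Xf)(g)=\frac{d}{dt}f(ge^{tX})|_{t=0}$.

By a \emph{weight} we mean any $K$-finite function $\phi$ on $K$. It has \emph{type} $\Lambda$ if it is the restriction of a matrix coefficient $p$ of a finite-dimensional representation of $G$ with
\begin{equation}\label{type}
p(nag)=a^{-\Lambda}p(g).
\end{equation}
Types are dominant elements of $\frac12L$, and every weight is a finite sum of weights that have a type (Lemma \ref{types}). Put $f_{\nu,\phi}(nak):=a^{\nu+\rho}\phi(k)$ and $f_\nu:=f_{\nu,1}$.

Suppose for the moment that $G$ is the group of real points of a simply connected Chevalley group, with integer points $G_\Z$. The weights that give Eisenstein series for $G_\Z$ are the left $M$-invariant ones, and each of these has a type $\Lambda\in L$. With $s_\alpha:=\nu_\alpha+1/2$, the \emph{completed Eisenstein series of weight $\phi$} is
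\begin{equation}\label{eis}
E^*(g,\nu,\phi):=\prod_{\alpha\in R^+}\pi^{-s_\alpha}\Gamma(s_\alpha+\Lambda_\alpha)\zeta(2s_\alpha)\cdot\sum_{x\in(G_\Z\cap MN)\backslash G_\Z}f_{\nu,\phi}(xg).
\end{equation}
The sum converges when all $\re s_{\alpha_j}>1$, and it continues meromorphically. For $G=\SL_2(\R)$ and $p(g)=(g_{22}-\ii g_{21})^k$ we have $\Lambda_\alpha=k/2$, and \eqref{eis} is $E^*_k(z,s)$.

\subsection{Main results}

Return to a general $G$. Choose $e_j\in\fg_{\alpha_j}$ with $[e_j,-\vartheta e_j]=\alpha_j^\vee$, taking the Chevalley generators if $G$ is a Chevalley group. For $c\in\R^r$, let $\psi_c$ be the character of $N$ whose differential sends $e_j$ to $2\ii c_j$ and vanishes on the orthogonal complement of these vectors for the form $-B(X,\vartheta Y)$. Put $\psi:=\psi_{(1,\dots,1)}$. Every non-degenerate unitary character is $A$-conjugate to $\psi$ for some choice of the $e_j$. Define
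\[
J(g,\nu,\phi):=\int_N f_{\nu,\phi}(w_0ng)\,\psi(n)^{-1}dn,\qquad
\gamma(\nu):=\prod_{\alpha\in R^+}\Gamma(\nu_\alpha)\Big/\int_Nf_\nu(w_0n)\,dn,
\]
initially for $\re\nu$ in the positive chamber. The first of these is the Jacquet integral. By the Gindikin--Karpelevich formula, $1/\gamma$ is entire and, up to a constant,
\begin{equation}\label{gk}
\gamma(\nu)=\prod_{\alpha\in R^+}\Gamma(\nu_\alpha+\tfrac12)\quad(G\text{ split}),\qquad
\gamma(\nu)=\prod_{\alpha\in R^+}\Gamma(\nu_\alpha+1)\quad(G\text{ complex}).
\end{equation}
The \emph{class one Whittaker function} is
\[
\KK_\nu(a):=\gamma(\nu)\,a^{-\rho}J(a,\nu,1).
\]
It is entire and $W$-invariant in $\nu$, and it depends on $G$ only through $R$. In rank one it is $2K_{\nu_\alpha}(2y)$. Let $\cA$ be the ring of finite sums $\sum_\kappa q_\kappa(\nu)a^\kappa$, with $\kappa\in\frac12L$ and $q_\kappa$ a polynomial.

\begin{theorem}\label{main}
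There is a finite set $\FF\subset L$, depending only on $R$, with the following property. For every weight $\phi$ of type $\Lambda$ and every $\eta\in\Lambda+L$, there are $P_\mu\in\cA$ such that
\begin{equation}\label{maineq}
\gamma(\nu+\Lambda)\,J(a,\nu,\phi)=a^\rho\sum_{\mu\in\FF}P_\mu(\nu,a)\,\KK_{\nu+\eta+\mu}(a).
\end{equation}
Hence the left side continues to an entire function, and \eqref{maineq} holds for all $\nu\in\fa_\C^*$.
\end{theorem}

Since no value of $\nu$ is excluded, the theorem also covers the points where the principal series is reducible. This gives the next result, which includes discrete series and cohomological representations.

\begin{cor}\label{allreps}
There is a finite set $\FF'\subset\frac12L$, depending only on $R$, with the following property. Let $\Pi$ be a quotient of a smooth principal series representation with parameter $\nu$, for example any irreducible Casselman--Wallach representation. If $\lambda$ is a continuous $\psi$-Whittaker functional on $\Pi$ and $v$ is $K$-finite, then $a^{-\rho}\lambda(\Pi(a)v)$ is a finite linear combination of the functions $a^\kappa\KK_{\nu+\mu}(a)$ with $\kappa\in\frac12L$ and $\mu\in\FF'$.
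\end{cor}

We next give the Fourier coefficients of \eqref{eis}, including the degenerate ones. For $m\in\Z^r$ let
\[
E_m^*(g,\nu,\phi):=\int_{(G_\Z\cap N)\backslash N}E^*(ng,\nu,\phi)\,\psi_{\pi m}(n)^{-1}dn,
\]
the quotient having volume $1$. Let $I=\{j:m_j\ne0\}$, and let $R_I$ be the root system generated by the $\alpha_j$ with $j\in I$. Attach $W_I$, $L_I$ and $\FF_I$ to it, and define $\cA_I$ like $\cA$ but with $\kappa\in\frac12L_I$. Write $\nu=\nu'+\nu''$ with $\nu'$ in the span of $R_I$ and $\nu''$ orthogonal to it. Let $\KK^I_\nu(a)$ be $a^{\nu''}$ times the class one function of $R_I$ with parameter $\nu'$, in the variables $y_j$, $j\in I$. Let $a_m\in\exp(\sum_{j\in I}\R\alpha_j^\vee)$ satisfy $a_m^{\alpha_j}=\pi|m_j|$ for $j\in I$.

In weight $0$, meaning $\phi=1$ and $\Lambda=0$, Langlands' constant term formula and the Casselman--Shalika formula give
\begin{equation}\label{zero}
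E_m^*(a,\nu,1)=a^\rho\sum_{w\in W_I\backslash W}C_m(w\nu)\,\KK^I_{w\nu}(a_ma);
\end{equation}
see \cite[Prop.~1]{FKP} and \cite{FGKP}. Here
\[
C_m(\nu):=\prod_{\alpha\in R^+\setminus R_I}\pi^{-s_\alpha}\Gamma(s_\alpha)\zeta(2s_\alpha)\cdot\prod_{p\text{ prime}}\sum_\beta p^{-\nu(\beta)},
\]
where $\beta$ runs, with multiplicity, over the weights of the irreducible representation for the dual system $R_I^\vee$ whose highest weight $\beta_p$ has $\alpha_j(\beta_p)=\operatorname{ord}_pm_j$.

\begin{theorem}\label{fourier}
Let $\phi$ be any left $M$-invariant weight, of type $\Lambda\in L$, on a simply connected Chevalley group. There are $P_{\epsilon,w,\mu}\in\cA_I$, depending on $m$ only through its sign vector $\epsilon\in\{0,\pm1\}^r$, such that for all $m\in\Z^r$
\begin{equation}\label{fouriereq}
E_m^*(a,\nu,\phi)=a^\rho\sum_{w\in W_I\backslash W}C_m(w\nu)\sum_{\mu\in\FF_I}P_{\epsilon,w,\mu}(\nu,a_ma)\,\KK^I_{w\nu+\mu}(a_ma).
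\end{equation}
Here $w$ runs over a fixed set of representatives containing $1$. If all $m_j>0$, the inner sum is the sum in \eqref{maineq} with $\eta=0$, evaluated at $a_ma$.
\end{theorem}

Right translation by $K$ changes $\phi$ without changing its type, so \eqref{fouriereq} gives the coefficients on all of $G$. For $\SL_d(\Z)$ they determine the whole series, through the expansion of Piatetski-Shapiro and Shalika.

Our proof finds the polynomials in Theorems \ref{main} and \ref{fourier} by a finite procedure, and we do not have a closed formula for them in general. There is an explicit formula for every $G$ if rational functions of $\nu$ are allowed. Let $(\tau,V)$ be a finite-dimensional representation of $G$, and let $\Pi_\mu$ be the projection onto the $A$-eigenspace $V_\mu$. Choose a basis $X_j$ of $\fn$ consisting of root vectors with $-B(X_j,\vartheta X_l)=2\delta_{jl}$, and put $X_j':=-\Ad(w_0^{-1})\vartheta X_j\in\fn$. With $q_\mu:=\langle\nu+\mu,\nu+\mu\rangle$, set
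\[
\mathsf Q:=\sum_\mu q_\mu\Pi_\mu,\qquad \mathsf S:=\sum_j\tau(X_j)^2,\qquad \mathsf T:=\sum_jd\psi(X_j')\,\tau(X_j).
\]
The group $M$ acts on $\operatorname{End}V$ by conjugation. Let $\mathcal C$ be the resulting action of the Casimir element $\Omega_\fm$ of $(\fm,B)$, and put
\[
\mathcal Q(Z):=\mathsf QZ-Z\mathsf Q+\mathcal C(Z),\qquad \mathcal N(Z):=\mathcal Q^{-1}(Z\mathsf S-\mathsf TZ).
\]
On $\operatorname{Hom}(V_\mu,V_{\mu'})$ the operator $\mathcal Q$ is $2\langle\nu,\mu'-\mu\rangle$ plus a constant matrix. It is therefore invertible over $\C(\nu)$ when $\mu\neq\mu'$, which is the only case needed.

\begin{theorem}\label{explicit}
Let $\phi(k)=\ell(\tau(k^{-1})v)$, where $v\in V$ and $\ell\in V^*$ satisfies $\ell\circ\tau(na)=a^{-\kappa}\ell$. Every weight is a finite sum of such functions. We have
\begin{equation}\label{expliciteq}
J(a,\nu,\phi)=a^\kappa\sum_\mu\ell\big(\tau(w_0)^{-1}Z_\mu v\big)\,J(a,\nu+\mu,1),\qquad Z_\mu:=\sum_{j\ge0}\mathcal N^j(\Pi_\mu),
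\end{equation}
and both sums are finite. If $G$ is split then
\begin{equation}\label{splitZ}
Z_\mu=\sum_{j,l\ge0}(\mathsf G_\mu\mathsf T)^j\,\Pi_\mu\,(\mathsf S\,\mathsf G_\mu)^l\qquad\text{for}\qquad \mathsf G_\mu:=\sum_{\mu'\ne\mu}\frac{\Pi_{\mu'}}{q_\mu-q_{\mu'}}.
\end{equation}
\end{theorem}

Formula \eqref{os} is obtained by differentiating the weight $0$ expansion, and its polynomials do not involve $s$ at all. The next result shows that this feature belongs to rank one. It also bounds the number of terms from below.

\begin{theorem}\label{sharp}
The following hold.
\begin{enumerate}
\item Any set $\FF$ as in Theorem \ref{main} has at least $|W|$ elements. If the $P_\mu$ may lie in the fraction field of $\cA$, the least possible size is exactly $|W|$.
\item Suppose every irreducible component of $R$ has rank one. If the finite set of shifts may depend on $\phi$ and $\eta$, then the $P_\mu$ in \eqref{maineq} can be taken independent of $\nu$, and they are then unique.
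\item Suppose $R$ has a component of rank at least two, and let $H\neq0$ lie in the span of its coroots. For no $a\in A$ is the derivative $H\KK_\nu(a)$ a finite sum $\sum_{\mu\in L}c_\mu\KK_{\nu+\mu}(a)$ with the $c_\mu$ independent of $\nu$.
\end{enumerate}
\end{theorem}

For $\SL_d(\R)$, independence of $\nu$ returns if the numbers $\nu_\alpha$ are shifted separately inside an integral for $\KK_\nu$. Take $K=\mathrm{SO}(d)$, $N$ upper triangular and $e_j=e_{j,j+1}$, where the $e_{ij}$ are the matrix units. Let $\varepsilon_j$ be the diagonal coordinates on $\fa$. For positive variables $u_{il}$, $1\le i<l\le d$, put
\[
v_{ijl}:=\frac1{u_{il}}\prod_{l'>l}\frac{u_{jl'}}{u_{il'}}\quad(i<j\le l),\qquad
\Psi:=\sum_{i<l}\big(u_{il}+y_i^2\,v_{i,i+1,l}\big),
\]
\[
D:=\prod_{l=2}^{d}\ \prod_{i=l-1}^{1}\exp\Big(-\ii\,y_i\,v_{i,i+1,l}\,e_{i,i+1}+\frac14\sum_{j=i+1}^lv_{ijl}\,e_{ij}^2\Big).
\]
The product is a formal series in $U(\fn)$, with $l$ increasing and $i$ decreasing from left to right. Only finitely many of its terms act non-trivially on a given matrix coefficient $p$.

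\begin{theorem}\label{sld}
Let $G=\SL_d(\R)$, and let $\phi=p|_K$ be any weight of type $\Lambda$. Write $w_0(\nu+\Lambda)=2\sum_jt_j\varepsilon_j$. Then for all $\nu\in\fa_\C^*$,
\begin{equation}\label{sldeq}
\gamma(\nu+\Lambda)\,J(a,\nu,\phi)=a^{w_0\nu+\rho}\int_{\R_{>0}^{d(d-1)/2}}(Dp)(w_0)\,e^{-\Psi}\prod_{i<l}u_{il}^{\,t_l-t_i}\frac{du_{il}}{u_{il}}.
\end{equation}
Here $(Dp)(w_0)$ is a polynomial in the $y_i$ and $u_{il}^{\pm1}$ that does not depend on $\nu$.
\end{theorem}

For $d=2$ this polynomial is, up to a monomial, the generating function of the $P_j^{k/2}$. We recover \eqref{os} from it in Section \ref{sec-sld}.

A finite Bessel sum for all weights of $\SL_2(\C)$ is due to Bruggeman and Motohashi \cite{BM}. In higher rank, the explicit formulas known to us concern particular groups and minimal or small $K$-types. See Buttcane \cite{Bu} for Eisenstein series on $\GL_3$, Ishii and Oda \cite{IO} for the principal series of $\SL_d(\R)$, Hirano, Ishii and Miyazaki \cite{HIM} for $\GL_4(\R)$, and the recent work of Chen and Cheng \cite{CC}. For $\phi=1$, formula \eqref{expliciteq} is a difference equation of the kind found by van Diejen and Emsiz \cite{DE}, and \eqref{sldeq} is the integral of Stade \cite{St} and Givental \cite{Gi}.

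Several of our tools are familiar. Tensoring with finite-dimensional representations was applied to Whittaker vectors by Kostant \cite{Ko78}, Wallach \cite{Wa} and van den Ban \cite{Ba}, and to raising operators for Toda wave functions by Chervov \cite{Ch}. The recursion in Section \ref{sec-cas} is of the type used for fusion operators, as in \cite{SR}. The induction in Section \ref{sec-parts} is modelled on \cite{Ko78}, and the one in Section \ref{sec-sld} is a form of the Godement sections of \cite{Ja09}. Peterson's isomorphism \cite{LS} suggests that the shifts of $\KK_\nu$ span its derivatives for generic $\nu$. The main new step is the removal of all poles in Section \ref{sec-poles}, which uses the split and the complex group with root system $R$ together.

\section{Weights and the class one Whittaker function}

\begin{lemma}\label{types}
The following hold.
\begin{enumerate}
\item Every weight is a finite sum of weights that have a type.
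\item Any finitely many left $M$-invariant weights have a common type in $L$.
\item If $G$ is the group of real or complex points of a simply connected Chevalley group, then the weight $1$ has type $\Lambda$ for every dominant $\Lambda\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions \eqref{type} are those of the form $\ell(\tau(g)v)$ with $\ell\circ\tau(na)=a^{-\Lambda}\ell$. As $\Lambda$ varies, they span an algebra that is stable under complex conjugation and right translation. It contains the regular functions on $N_\C\backslash G_\C$. This variety is quasi-affine because $N_\C$ is unipotent, and $K$ embeds in it. Hence the algebra separates the points of $K$, and (i) follows from the Stone--Weierstrass and Peter--Weyl theorems.

For (ii), decompose the weights by (i) and average over $M$. In each non-zero summand, $\ell$ is then fixed by $MN$. By the Cartan--Helgason theorem \cite[Ch.~V, Thm.~4.1]{He}, the type $\Lambda$ of the summand lies in $L$, and $\ell$ is non-zero on some $K$-fixed vector. So $1$ also has type $\Lambda$. Types add under multiplication, so the sum of all the $\Lambda$ that occur is a type of every summand.

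For (iii), take $p(g)=\|\tau(g^{-1})v\|^2$, where $v$ is a unit highest vector of the algebraic representation with highest weight $\Lambda/2$, and the norm is $K$-invariant.
\end{proof}

Write $\mathbf a(g)$ for the $A$-part of $g\in NAK$. We use the standard facts that, for $\xi$ in the open positive chamber,
\begin{equation}\label{decay}
\mathbf a(w_0n)^\xi<1\quad(n\ne1),\qquad \mathbf a(w_0n)^\xi\ll(1+|\log n|)^{-\delta}\quad\text{for some }\delta>0.
\end{equation}
If $\re\nu$ is deep enough in the chamber, then $f_\nu(w_0n)$ decays faster than any given power of $|\log n|$. This justifies the integrations by parts below. Each identity is proved in such a range and then continued analytically.

We quote the following from Jacquet \cite{Ja67}, Schiffmann \cite{Sc} and Hashizume \cite{Ha}; see also \cite[Sect.~4]{BO}. Let $\Phi_\nu(a)=\sum_\beta c_\beta a^{\nu+2\beta}$, with $\beta$ running over the non-negative integer combinations of simple roots, where $c_0=1$ and
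\[
\langle\beta,\beta+\nu\rangle c_\beta=\sum_j\langle\alpha_j,\alpha_j\rangle c_{\beta-\alpha_j}.
\]
Then $J(a,\nu,1)$ is entire in $\nu$. For $\nu$ outside a countable union of hyperplanes, the series $\Phi_{w\nu}$ converge and
\begin{equation}\label{hash}
\KK_\nu(a)=\sum_{w\in W}\Phi_{w\nu}(a)\prod_{\alpha\in R^+}\Gamma\big(-(w\nu)_\alpha\big).
\end{equation}
The series $\Phi_\nu$ is a product over the components of $R$, and rescaling the inner product on a component does not change it. So $\KK_\nu$ depends only on $R$ and is $W$-invariant. It is entire because $\gamma$ has no poles with $\re\nu$ in the closed positive chamber.

By Chevalley's theorem, the symmetric algebra $S(\fa)$ has a homogeneous basis $h_1=1,h_2,\dots,h_{|W|}$ over $S(\fa)^W$. We view its elements both as differential operators on $A$ and as polynomials in $\nu$.

\begin{lemma}\label{radial}
For each $X\in U(\fg)$ there are polynomials $q_j(\nu;Y_1,\dots,Y_r)$ with the following property. Let $c\in\R^r$. Let $F$ be a smooth function with $F(ngk)=\psi_c(n)F(g)$ that is an eigenfunction of $U(\fg)^K$ with the same eigenvalues as $f_\nu$. Put $\tilde F(a):=a^{-\rho}F(a)$. Then
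\[
a^{-\rho}(XF)(a)=\sum_jq_j(\nu;c_1y_1,\dots,c_ry_r)\,h_j\tilde F(a).
\]
\end{lemma}

\begin{proof}
We have $U(\fg)=U(\fn)U(\fa)\oplus U(\fg)\fk$, and the second summand kills $F$. For $Z\in U(\fn)$ and $h\in U(\fa)$,
\[
(ZhF)(a)=d\psi_c(\Ad(a)Z)\,(hF)(a),
\]
and the first factor is a polynomial in the $c_jy_j$. So it is enough to express $h\tilde F$ in the stated form, for homogeneous $h\in S(\fa)$. We use induction on the degree. Write $h=\sum_jh_j\iota_j$ with homogeneous invariants $\iota_j$. By the Harish-Chandra isomorphism, $\iota_j$ is the image of an element of $U(\fg)^K$ of the same degree. Applying that element to $F$ shows that $\iota_j\tilde F$ equals $\iota_j(\nu)\tilde F$ plus derivatives of $\tilde F$ of order less than $\deg\iota_j$, with coefficients polynomial in the $c_ly_l$. Now apply $h_j$ and use the induction hypothesis.
\end{proof}

Let $\MM$ be the $\cA$-module of functions of $(\nu,a)$ generated by all derivatives $h\KK_\nu(a)$, $h\in S(\fa)$. It depends only on $R$ and is stable under differentiation. For $\mu\in\fa^*$ put $\MM[\mu]:=\{F(\nu+\mu,a):F\in\MM\}$.

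\begin{lemma}\label{free}
The module $\MM$ is free over $\cA$, with basis $h_j\KK_\nu$, $1\le j\le|W|$.
\end{lemma}

\begin{proof}
These elements span, by Lemma \ref{radial} applied to $J(g,\nu,1)$. Suppose $\sum_jP_jh_j\KK_\nu=0$, and insert \eqref{hash}. For generic $\nu$ the sets of exponents $w\nu+\frac12L$ are disjoint, so $\sum_jP_jh_j\Phi_{w\nu}=0$ for each $w$. The determinant of $(a^{-w\nu}h_j\Phi_{w\nu})_{j,w}$ is a power series in $y_1,\dots,y_r$ with constant term $\det(h_j(w\nu))$. This is non-zero, since the $h_j$ span the functions on a free $W$-orbit. Hence $P_j(\nu,\cdot)=0$ for generic $\nu$, and so $P_j=0$.
\end{proof}

\section{Applying the Casimir operator}\label{sec-cas}

\begin{proof}[Proof of Theorem \ref{explicit}]
The claim about finite sums is Lemma \ref{types}(i) applied to $k\mapsto\phi(k^{-1})$. Define $\mathbf f:G\to\operatorname{End}V$ by
\[
\mathbf f(bk):=\mathbf a(b)^{\nu+\rho}\tau(b)\qquad(b\in NA,\ k\in K).
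\]
If $w_0na=bk$ then $k^{-1}=a^{-1}n^{-1}w_0^{-1}b$, and therefore
\begin{equation}\label{entry}
f_{\nu,\phi}(w_0na)=a^\kappa\,\ell\big(\tau(w_0)^{-1}\mathbf f(w_0na)v\big).
\end{equation}

Let $H_l$ be an orthonormal basis of $\fa$, let $H_\rho$ be dual to $\rho$, and put $Y_j:=-\vartheta X_j$. The Casimir element of $\fg$ is
\[
\Omega=\Omega_\fm+\sum_lH_l^2-2H_\rho+\sum_jX_jY_j.
\]
We compute $\Omega\mathbf f$ in two ways. First, $\mathbf f$ is right $K$-invariant, $Y_j\equiv X_j\bmod\fk$, and $\mathbf f$ is a representation on $NA$. Hence
\[
(\Omega+\langle\rho,\rho\rangle)\mathbf f=\mathbf f\,(\mathsf Q+\mathsf S).
\]
Second, $\Omega$ is central, so it may be applied on the left instead. We have $\mathbf f(bg)=\mathbf f(b)\mathbf f(g)$ for $b\in NA$ and $\mathbf f(mg)=\tau(m)\mathbf f(g)\tau(m)^{-1}$ for $m\in M$. Hence
\[
(\Omega+\langle\rho,\rho\rangle)\mathbf f(g)=\mathcal C(\mathbf f(g))+\mathsf Q\,\mathbf f(g)+\sum_j\tau(X_j)\frac d{dt}\mathbf f(e^{tY_j}g)\Big|_{t=0}.
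\]
For $X\in\fn$ and a function $F$ on $N$, write $\partial_XF(n):=\frac d{dt}F(e^{tX}n)|_{t=0}$. Put $\mathbf F(n):=\mathbf f(w_0na)$. Since $e^{tY_j}w_0=w_0e^{tX_j'}$, comparing the two expressions gives
\begin{equation}\label{pointwise}
\mathcal Q(\mathbf F)=\mathbf F\,\mathsf S-\sum_j\tau(X_j)\,\partial_{X_j'}\mathbf F.
\end{equation}
Integrate against $\psi^{-1}$. The matrix $\mathbf J:=\int_N\mathbf F\,\psi^{-1}dn$ then satisfies
\begin{equation}\label{sylv}
\mathcal Q(\mathbf J)=\mathbf J\,\mathsf S-\mathsf T\,\mathbf J.
\end{equation}

Grade $\operatorname{End}V$ by giving $\operatorname{Hom}(V_\mu,V_{\mu'})$ the height of $\mu'-\mu$ as its degree. Both $\mathsf S$ and $\mathsf T$ have only components of positive degree. Since $\tau(n)$ is the identity plus such components, $\mathbf J$ is $\mathbf J_0:=\sum_\mu J(a,\nu+\mu,1)\Pi_\mu$ plus such components. Also $\mathcal Q(\mathbf J_0)=0$. So \eqref{sylv} says that $\mathbf J=\mathbf J_0+\mathcal N(\mathbf J)$. As $\mathcal N$ raises degrees, the unique solution is the finite sum $\sum_j\mathcal N^j(\mathbf J_0)$. With \eqref{entry} this proves \eqref{expliciteq}.

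If $G$ is split then $\mathcal C=0$. Let $Z$ be the right side of \eqref{splitZ}. From $(q_\mu-\mathsf Q)\Pi_\mu=0$ and $(q_\mu-\mathsf Q)\mathsf G_\mu=1-\Pi_\mu$ we obtain
\[
(\mathsf Q+\mathsf T)Z=q_\mu Z=Z(\mathsf Q+\mathsf S).
\]
Thus $Z$ solves \eqref{sylv} and has degree $0$ part $\Pi_\mu$. By uniqueness, $Z=Z_\mu$.
\end{proof}

As an example, take $G=\SL_3(\R)$ and $\phi(k)=k_{33}^2$, which comes from $V=\operatorname{Sym}^2\C^3$. Write $\nu_{li}$ for $\nu_{\varepsilon_l-\varepsilon_i}$, with $\nu_{33}=0$. Then \eqref{splitZ} and \eqref{gk} give
\[
\gamma(\nu)J(a,\nu,\phi)=a^{\rho-2\varepsilon_3}\sum_{l=1}^3\frac{\KK_{\nu+2\varepsilon_l}(a)}{(2\nu_{l3}+1)\prod_{i\ne l}\nu_{li}}.
\]
The poles along $\nu_{li}=0$ cancel between the terms, but taking the limit introduces derivatives of $\KK_\nu$ with respect to $\nu$. The next two sections show that these are never needed.

\section{Integrating by parts}\label{sec-parts}

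Let $\mathcal I_\nu$ be the space of smooth functions on $G$ with $f(mnag)=a^{\nu+\rho}f(g)$. For a polynomial $q$ on $N$ put
\[
\lambda_q(f):=\int_Nq(n)f(w_0n)\,\psi(n)^{-1}dn.
\]

\begin{lemma}\label{moments}
For each $q$ there is $X_q(\nu)\in U(\fg)$, depending polynomially on $\nu$, such that $\lambda_q(f)=\lambda_1(X_q(\nu)f)$ for all $f\in\mathcal I_\nu$, when $\re\nu$ is deep enough in the positive chamber.
\end{lemma}

\begin{proof}
Grade $\fg=\bigoplus_l\fg_l$ by the height of the roots. Write $n=\exp(\sum_{l\ge1}U_l)$ with $U_l\in\fg_l$, and give the coordinates of $U_l$ degree $l$. Let $X\in\fg_{1-l}$ with $l\ge1$. In the decomposition $\fg=\vartheta\fn\oplus\fm\oplus\fa\oplus\fn$, let $Z_\fa(n)$ and $\sum_jz_j(n)X_j$ be the last two components of $\Ad(n)X$. For $F(n):=f(w_0n)$ we have
\[
(Xf)(w_0n)=(w_0\nu-\rho)(Z_\fa)\,F+\sum_jz_j\,\partial_{X_j}F.
\]
Integration by parts gives
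\begin{equation}\label{ibp}
\lambda_q(Xf)=\lambda_{x_Xq}(f)+\lambda_{q'}(f),
\end{equation}
where
\[
x_X:=\sum_jz_j\,d\psi(X_j),\qquad q':=(w_0\nu-\rho)(Z_\fa)\,q-\sum_j\partial_{X_j}(z_jq).
\]
The polynomial $x_X$ is homogeneous of degree $l$. If $q$ is homogeneous, then $q'$ is homogeneous of degree $\deg q+l-1$ and is affine in $\nu$.

We claim that the $x_X$ generate the algebra of polynomials on $N$. We have $d\psi=\ii B(Y,\cdot)$ for some $Y=\sum_jc_j\vartheta e_j$ with all $c_j\ne0$. Therefore
\[
x_X=\ii B([Y,U_l],X)+(\text{a polynomial in }U_1,\dots,U_{l-1}).
\]
Since $[e_i,-\vartheta e_j]=\delta_{ij}\alpha_j^\vee$, there is a combination $Y^+$ of the $e_j$ such that every simple root takes the value $2$ on $[Y^+,Y]$. These three elements form an $\mathfrak{sl}_2$-triple, so $\operatorname{ad}Y:\fg_l\to\fg_{l-1}$ is injective for $l\ge1$. Hence every linear form in $U_l$ equals $B([Y,U_l],X)$ for some $X\in\fg_{1-l}$. The claim follows by induction on $l$.

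Every homogeneous polynomial of positive degree is thus a linear combination of products $x_Xq$. In \eqref{ibp}, both $q$ and $q'$ have smaller degree than $x_Xq$. The lemma follows by induction on the degree, with $X_{x_Xq}:=X_qX-X_{q'}$.
\end{proof}

\begin{prop}\label{deriv}
If $\phi$ has type $\Lambda$, then $\gamma(\nu+\Lambda)a^{-\rho}J(a,\nu,\phi)\in\MM[\Lambda]$.
\end{prop}

\begin{proof}
With $p$ as in \eqref{type} we have $f_{\nu,\phi}=p\,f_{\nu+\Lambda}$. Also $p(w_0na)$ is a finite sum of terms $a^\kappa q(n)$, with $\kappa\in\frac12L$ and $q$ a polynomial. Apply Lemma \ref{moments} to $f(g)=f_{\nu+\Lambda}(ga)$. This gives
\[
\int_Nq(n)f_{\nu+\Lambda}(w_0na)\,\psi(n)^{-1}dn=\big((\Ad(a^{-1})X_q(\nu+\Lambda))J\big)(a,\nu+\Lambda,1).
\]
The element $\Ad(a^{-1})X_q(\nu+\Lambda)$ is an $\cA$-linear combination of fixed elements of $U(\fg)$. Lemma \ref{radial} completes the proof.
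\end{proof}

\section{Whittaker functions at all values of $\nu$}\label{sec-poles}

The next two propositions concern only the root system $R$. In proving them we may therefore use any group with this root system.

\begin{prop}\label{shift}
We have $\MM[\mu]=\MM$ for all $\mu\in L$.
\end{prop}

\begin{proof}
Let $\Lambda\in L$ be dominant. Consider the real points and the complex points of the simply connected Chevalley group with root system $R$. On both groups the weight $1$ has type $\Lambda$, by Lemma \ref{types}(iii). Proposition \ref{deriv} and \eqref{gk} show that $b_1\KK_\nu$ and $b_2\KK_\nu$ lie in $\MM[\Lambda]$, where
\[
b_1(\nu):=\prod_{\alpha\in R^+}\prod_{j=0}^{\Lambda_\alpha-1}(\nu_\alpha+\tfrac12+j),\qquad
b_2(\nu):=\prod_{\alpha\in R^+}\prod_{j=0}^{\Lambda_\alpha-1}(\nu_\alpha+1+j).
\]
These polynomials have no common factor, because $R$ is reduced. By Lemma \ref{free}, $\MM[\Lambda]$ is a free $\C[\nu]$-module. The identity $b_2\cdot(b_1\KK_\nu)=b_1\cdot(b_2\KK_\nu)$ shows that $b_1$ divides every coordinate of $b_1\KK_\nu$. Hence $\KK_\nu\in\MM[\Lambda]$.

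Replace $\nu$ by $w\nu$ in this relation and use the $W$-invariance of $\KK_\nu$. We obtain $\KK_\nu\in\MM[w^{-1}\Lambda]$, and so $\KK_\nu\in\MM[\mu]$ for every $\mu\in L$. Differentiating gives $\MM\subset\MM[\mu]$. The same inclusion for $-\mu$, shifted by $\mu$, gives $\MM[\mu]\subset\MM$.
\end{proof}

\begin{prop}\label{span}
There is a finite set $\FF\subset L$ with $\MM=\sum_{\mu\in\FF}\cA\,\KK_{\nu+\mu}$.
\end{prop}

\begin{proof}
Put $\mathcal S:=\sum_{\mu\in L}\cA\,\KK_{\nu+\mu}$. By Proposition \ref{shift}, $\mathcal S\subset\MM$. We first find a non-zero polynomial $\delta(\nu)$ with
\begin{equation}\label{torsion}
\delta(\nu)\,\MM\subset\mathcal S.
\end{equation}

Let $G$ be the group of real points of the simply connected Chevalley group. For $h\in U(\fa)$, the function $hf_\nu$ is a finite sum of terms $q(\nu)f_{\nu,\phi}$, with $q$ a polynomial and $\phi$ a left $M$-invariant weight. So each $h_j\KK_\nu$ is a $\C[\nu]$-combination of functions $\gamma(\nu)a^{-\rho}J(a,\nu,\phi)$ with such $\phi$. Apply Theorem \ref{explicit}. After averaging over $M$ we may assume that $v\in V^M=\bigoplus_{\mu\in L}V_\mu$. This space is stable under $\mathsf S$ and $\mathsf G_\mu$, so \eqref{splitZ} gives $Z_\mu v=0$ for $\mu\notin L$. For $\mu\in L$, the quotient $\gamma(\nu)/\gamma(\nu+\mu)$ is rational by \eqref{gk}. Clearing denominators for the finitely many generators $h_j\KK_\nu$ gives \eqref{torsion}.

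Both $\MM$ and $\mathcal S$ are unchanged by shifts in $L$. Hence $\delta(\nu+\mu)\MM\subset\mathcal S$ for all $\mu\in L$. Let $\delta$ have degree $l$ and top homogeneous part $\delta_l$, and choose $\mu\in L$ with $\delta_l(\mu)\ne0$. Then
\[
\sum_{j=0}^l(-1)^{l-j}\binom lj\delta(\nu+j\mu)=l!\,\delta_l(\mu)
\]
is a non-zero constant. It follows that $\MM=\mathcal S$. Finally, let $\FF$ be the set of shifts used to express the $|W|$ generators $h_j\KK_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{deriv} and \ref{shift}, the function $\gamma(\nu+\Lambda)a^{-\rho}J(a,\nu,\phi)$ lies in $\MM[\Lambda]=\MM[\eta]$. By Proposition \ref{span}, this module is $\sum_{\mu\in\FF}\cA\,\KK_{\nu+\eta+\mu}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{allreps}]
Let $\Pi$ be a quotient of the smooth representation induced from $\sigma\otimes a^\nu\otimes1$ on $MAN$. Every irreducible Casselman--Wallach representation has this form, by Casselman's subrepresentation theorem and the Casselman--Wallach theorem. Pull $\lambda$ back to the induced representation, and lift $v$ to a $K$-finite vector $f$. By \cite[Thm.~15.4.1]{Wa} (see also \cite{Ba}), for every $\nu$, each continuous $\psi$-Whittaker functional on the induced representation is the continued Jacquet integral composed with some $\xi\in\sigma^*$. So $\lambda(\Pi(a)v)=J(a,\nu,\phi)$ for the weight $\phi=\xi\circ f|_K$. Decompose $\phi$ by Lemma \ref{types}(i). Apply Theorem \ref{main} to each summand, with $\eta$ in a fixed set of representatives for $\frac12L/L$, and recall that $1/\gamma$ is entire.
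\end{proof}

The freedom in $\eta$ gives a counterpart of \cite[Thm.~1.2]{OS}. On a Chevalley group, the analogues of integer $s$ are the points $\nu\in\rho+L$. Take $\eta=\rho-\nu$ at such a point. We see that the single finite list $\KK_{\rho+\mu}$, $\mu\in\FF$, gives the non-degenerate coefficients at all these points and in all weights. For any $G$ of real rank one we may take $\FF=\{0,\alpha\}$, since $xK_\nu'(x)=\nu K_\nu(x)-xK_{\nu+1}(x)$. In that case, if $(\nu+\Lambda)_\alpha\in\frac12+\Z$, then \eqref{maineq} is $e^{-2y}$ times a Laurent polynomial in $y^{1/2}$.

\section{The Fourier coefficients of $E^*(g,\nu,\phi)$}

\begin{proof}[Proof of Theorem \ref{fourier}]
For $\re\nu$ in the positive chamber, $f_\nu$ generates all $K$-finite vectors of $\mathcal I_\nu$ under $U(\fg)$, by Kostant \cite{Ko69}. Hence there is an $l$ such that the linear equation $(Xf_\nu)|_K=\phi$ has a solution $X$ of degree at most $l$ for a Zariski dense set of $\nu$. This is a finite linear system with coefficients polynomial in $\nu$, so it can be solved over $\C(\nu)$. Thus
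\[
\delta(\nu)f_{\nu,\phi}=X(\nu)f_\nu
\]
for a non-zero polynomial $\delta$ and some $X(\nu)\in U(\fg)$ that is polynomial in $\nu$.

Let $q_j$ be the polynomials that Lemma \ref{radial} attaches to $X(\nu)$, and put
\[
Q_j(\nu;Y):=\frac{b(\nu)}{\delta(\nu)}\,q_j(\nu;Y)\qquad\text{for}\qquad b(\nu):=\frac{\gamma(\nu+\Lambda)}{\gamma(\nu)}=\prod_{\alpha\in R^+}\frac{\Gamma(s_\alpha+\Lambda_\alpha)}{\Gamma(s_\alpha)}.
\]
In the range of absolute convergence we may differentiate under the Jacquet integral and under the sum in \eqref{eis}. Lemma \ref{radial}, with $c=(1,\dots,1)$ and then with $c=\pi m$, gives
\begin{align}
\gamma(\nu+\Lambda)a^{-\rho}J(a,\nu,\phi)&=\sum_jQ_j(\nu;y_1,\dots,y_r)\,h_j\KK_\nu(a),\label{loc}\\
a^{-\rho}E^*_m(a,\nu,\phi)&=\sum_jQ_j(\nu;\pi m_1y_1,\dots,\pi m_ry_r)\,h_j\big(a^{-\rho}E_m^*(a,\nu,1)\big).\label{glob}
\end{align}
The left side of \eqref{loc} lies in $\MM[\Lambda]=\MM$. By Lemma \ref{free}, the $Q_j$ are its coordinates, so they are polynomials in $\nu$ as well as in $Y$.

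Now insert \eqref{zero} into \eqref{glob}. We have $\pi m_jy_j=\epsilon_j(a_ma)^{\alpha_j}$ for $j\in I$, and $\pi m_jy_j=0$ otherwise. So the factors $Q_j$ are elements of $\cA_I$ evaluated at $a_ma$, and these elements depend on $m$ only through $\epsilon$. By Proposition \ref{span} for $R_I$, each $h_j\KK^I_{w\nu}$ lies in $\sum_{\mu\in\FF_I}\cA_I\KK^I_{w\nu+\mu}$. This proves \eqref{fouriereq}. The last claim follows on comparing \eqref{loc} and \eqref{glob}.
\end{proof}

\section{The number of terms and their dependence on $\nu$}

\begin{proof}[Proof of Theorem \ref{sharp}]
As in the proof of Proposition \ref{span}, the functions $h_j\KK_\nu/\gamma(\nu)$ are $\C[\nu]$-combinations of finitely many $a^{-\rho}J(a,\nu,\phi)$ with $\phi$ left $M$-invariant. These weights have a common type $\Lambda\in L$, by Lemma \ref{types}(ii). So the $|W|$ functions $\gamma(\nu+\Lambda)\gamma(\nu)^{-1}h_j\KK_\nu$ lie in the span of the $\KK_{\nu+\mu}$, $\mu\in\FF$, over the fraction field of $\cA$. They are independent by Lemma \ref{free}, and hence $|\FF|\ge|W|$. Conversely, a basis over the fraction field can be selected from the generators in Proposition \ref{span}. This proves (i).

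For the other parts we need an asymptotic formula. For real $\nu$ in the positive chamber, let $\omega_\nu$ be the probability measure on $N$ proportional to $f_\nu(w_0n)\,dn$. The substitution $n\to ana^{-1}$ gives
\[
\KK_\nu(a)=a^{w_0\nu}\prod_{\alpha\in R^+}\Gamma(\nu_\alpha)\int_N\psi(ana^{-1})^{-1}d\omega_\nu(n).
\]
Fix $\xi$ in the open chamber and $\mu\in L$, and let $T\to\infty$. By \eqref{decay}, $\omega_{T\xi+\mu}$ tends to the point mass at $1$, and the mean of $|\log n|$ tends to $0$. Put $\deg\mu:=\sum_{\alpha\in R^+}\mu_\alpha$ and $\Delta_\mu(\xi):=\prod_{\alpha\in R^+}\xi_\alpha^{\mu_\alpha}$. Stirling's formula gives
\begin{equation}\label{asym}
\frac{\KK_{T\xi+\mu}(a)}{\KK_{T\xi}(a)}\sim T^{\deg\mu}a^{w_0\mu}\Delta_\mu(\xi),\qquad
\frac{H\KK_{T\xi}(a)}{\KK_{T\xi}(a)}=T\,(w_0\xi)(H)+o(1).
\end{equation}
Now $\log\Delta_\mu$ is the derivative in the direction $\mu$ of the function $\sum_\alpha(\xi_\alpha\log\xi_\alpha-\xi_\alpha)$. This function has positive definite Hessian, so its gradient has open image. It follows that the $\Delta_\mu$ are linearly independent. Hence, if the constants $c_\mu$ are not all zero, $\sum c_\mu\KK_{T\xi+\mu}(a)/\KK_{T\xi}(a)$ has exact order $T^l$ for generic $\xi$, where $l=\max\{\deg\mu:c_\mu\ne0\}$. In particular, for each $a$, the functions $\nu\mapsto\KK_{\nu+\mu}(a)$ are linearly independent.

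This gives the uniqueness in (ii). Under the hypothesis of (ii), $\KK_\nu$ is a product of Bessel functions, and
\[
\nu_{\alpha_j}\KK_\nu=y_j(\KK_{\nu+\alpha_j}-\KK_{\nu-\alpha_j}).
\]
Repeated use of this relation removes $\nu$ from the coefficients in \eqref{maineq}.

For (iii), suppose $H\KK_\nu(a)=\sum c_\mu\KK_{\nu+\mu}(a)$. The left side is $W$-invariant in $\nu$, so $c_{w\mu}=c_\mu$ by linear independence. The largest degree $l$ is therefore attained only at dominant $\mu$. By \eqref{asym}, $l=1$ and
\[
(w_0\xi)(H)=\sum_{\mu\text{ dominant},\ \deg\mu=1}c_\mu a^{w_0\mu}\Delta_\mu(\xi).
\]
If a dominant $\mu\in L$ is non-zero on a component of rank at least two, then $\mu_\alpha\ge1$ both for a simple root and for the highest root of that component, so $\deg\mu\ge2$. Thus the right side depends only on the coordinates of $\xi$ in the components of rank one. The left side does not, which is a contradiction.
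\end{proof}

The assumption that $G$ is linear cannot be dropped from Corollary \ref{allreps}. On the double cover of $\SL_2(\R)$, the Jacquet integral of weight $-1/2$ at $\nu_\alpha=1/4$ is a non-zero multiple of $y^{1/4}e^{2y}\operatorname{erfc}(2\sqrt y)$. The differential module over $\C(y)$ generated by this function contains $y^{-1/4}e^{-2y}$, and it does not split because $\operatorname{erfc}$ is not elementary. On the other hand, each $y^cK_\mu(2y)$ generates an irreducible module, so a finite linear combination of them generates a semisimple one.

\section{A closed formula for $\SL_d(\R)$}\label{sec-sld}

Let $N_d$ be the group of upper unipotent $d\times d$ matrices, and embed $N_{d-1}$ in its upper left corner. For a square matrix $g$, let $D_j(g)$ be the leading $j\times j$ principal minor of $gg^{\mathsf t}$. If $w_0\nu=2\sum t_j\varepsilon_j$, then
\[
f_\nu(w_0n)=\prod_{j<d}D_j(n)^{-\sigma_j}\qquad\text{for}\qquad\sigma_j:=t_{j+1}-t_j+\tfrac12.
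\]
For real $t_1<\dots<t_d$, let $\omega^{(d)}$ be the probability measure on $N_d$ with density proportional to this function. Define $\omega^{(d-1)}$ in the same way from $t_1,\dots,t_{d-1}$.

\begin{lemma}\label{gauss}
Let $n'$ have law $\omega^{(d-1)}$. Let $X$ be an independent upper triangular $d\times d$ matrix with independent entries, as follows: $X_{dd}=1$; for $j<d$, $X_{jj}=\sqrt{u_{jd}}$, where $u_{jd}$ has density $u^{t_d-t_j-1}e^{-u}/\Gamma(t_d-t_j)$; and each entry above the diagonal has density $\pi^{-1/2}e^{-x^2}$. Let $\delta$ be the diagonal part of $X$. Then $n:=\delta^{-1}n'X$ has law $\omega^{(d)}$.
\end{lemma}

\begin{proof}
Let $h$ be the upper left $(d-1)\times(d-1)$ block of $n'^{-1}\delta$, and let $Y$ consist of the first $d-1$ rows of $n$. The first $d-1$ rows of $X$ are then $hY$. Change variables from $(n',X)$ to $(h,n)$. For fixed $h$, Lebesgue measure on the entries of $X$ above the diagonal is $\prod_j\delta_j^{d-j}dn$. Also $dh=\prod_j\delta_j^{j-1}dn'\,d\delta$, and $D_j(n')=(\delta_1\cdots\delta_j)^2D_j(h^{-1})$. The total power of $\delta_j$ in the joint density is therefore
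\[
\big(2(t_d-t_j)-1\big)+(d-j)-(j-1)-2\sum_{i=j}^{d-2}\sigma_i=2\sigma_{d-1}-j.
\]
Since $D_{d-1}(h^{-1})=\prod_j\delta_j^{-2}$, the law of $(h,n)$ is proportional to
\[
\prod_{j<d}D_j(h^{-1})^{-\sigma_j}\cdot e^{-\operatorname{tr}(h^{\mathsf t}h\,YY^{\mathsf t})}\cdot\prod_{j<d}\delta_j^{-j}\,dh\,dn.
\]
The measure $\prod_j\delta_j^{-j}dh$ is right Haar measure on the triangular group. It corresponds to the $\GL_{d-1}(\R)$-invariant measure on the positive definite matrices $\Sigma=h^{\mathsf t}h$, and $D_j(h^{-1})$ is the $j$th leading minor of $\Sigma^{-1}$. Write $YY^{\mathsf t}=cc^{\mathsf t}$ with $c$ lower triangular, and substitute $\Sigma^{-1}=c\,\Sigma_1^{-1}c^{\mathsf t}$. The exponential becomes $e^{-\operatorname{tr}\Sigma_1}$, and the $j$th minor becomes $D_j(n)$ times that of $\Sigma_1^{-1}$. Integrating over $\Sigma_1$ leaves a constant multiple of $\prod_jD_j(n)^{-\sigma_j}dn$.
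\end{proof}

\begin{proof}[Proof of Theorem \ref{sld}]
First let $\nu$ be real and in the positive chamber. Substituting $n\to ana^{-1}$ in the Jacquet integral and using $f_{\nu,\phi}=p\,f_{\nu+\Lambda}$, we find
\begin{equation}\label{expect}
\gamma(\nu+\Lambda)J(a,\nu,\phi)=a^{w_0\nu+\rho}\prod_{i<l}\Gamma(t_l-t_i)\int p(w_0n)\,e^{-2\ii\sum_iy_in_{i,i+1}}\,d\omega^{(d)}(n).
\end{equation}
Write the matrix in Lemma \ref{gauss} as $(\delta^{-1}n'\delta)(\delta^{-1}X)$ and iterate. This shows that $\omega^{(d)}$ is the law of a product $n^{(2)}\cdots n^{(d)}$ with $n^{(l)}\in N_l$, described as follows. The $u_{il}$ are independent gamma variables with parameters $t_l-t_i$. Given these, the entries $x_{ijl}$ of the $n^{(l)}$ above the diagonal are independent centered Gaussians with variances $v_{ijl}/2$. Moreover
\[
n^{(l)}=\prod_{i=l-1}^1\ \prod_{j=i+1}^l\exp(x_{ijl}e_{ij}),
\]
and the factors with the same $i$ commute.

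Write $p(w_0n)=\ell(\tau(n)v)$. The integrand in \eqref{expect} is a matrix coefficient of the representation of $N$ in which $e_{ij}$ acts by $B_{ij}:=\tau(e_{ij})-2\ii y_i\delta_{j,i+1}$. The conditional mean of $\exp(x_{ijl}B_{ij})$ is $\exp(v_{ijl}B_{ij}^2/4)$. By independence, the conditional mean of the integrand is found by multiplying these factors in order. It equals
\[
(Dp)(w_0)\,\exp\Big(-\sum_{i<l}y_i^2\,v_{i,i+1,l}\Big).
\]
Integrating over the $u_{il}$ gives \eqref{sldeq}, since the factors $\Gamma(t_l-t_i)$ cancel.

It remains to continue the identity in $\nu$. We have
\[
\prod_{j\ge i}v_{j,j+1,j+1}=\prod_{l>i}u_{il}^{-1}.
\]
So, for fixed $a$, each $u_{il}^{\pm1}$ is bounded by a constant times a power of $1+\Psi$. The integral in \eqref{sldeq} therefore converges locally uniformly for all $\nu$, and both sides are entire.
\end{proof}

Finally, take $d=2$ and $p(g)=(g_{22}-\ii g_{21})^k$, with $w_0=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Then $p(w_0\exp(xe_{12}))=(x-\ii)^k$ and $t_2-t_1=\nu_\alpha+k/2$. Put $u_{12}=yt$, so that $\Psi=y(t+1/t)$ and
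\[
(Dp)(w_0)=\sum_{l=0}^{k/2}\frac{k!}{(k/2-l)!\,(2l)!}\,(4yt)^{l-k/2}\,(-1)^l\Big(1+\frac1t\Big)^{2l}.
\]
By the binomial theorem,
\[
(yt)^{k/2}(Dp)(w_0)=2^{-k}\sum_{|j|\le k/2}P_j^{k/2}(4y)\,t^j.
\]
Hence the right side of \eqref{sldeq} is $2^{1-k}y^{1/2}\sum_jP_j^{k/2}(4y)K_{\nu_\alpha+j}(2y)$. Since $\nu_\alpha=s-1/2$ and $C_m(\nu)=\sigma_{2s-1}(m)m^{1/2-s}$, Theorem \ref{fourier} now gives \eqref{os}.

\end{document}
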